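\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Interval Gases and the Random Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W\"astlund has conjectured that the cost of a minimum $k$-matching in an $m\times n$ matrix of exponential variables has positive cumulants, and that its moment generating function has no zero closer to the origin than its first pole. We prove both conjectures for large $n/k$, provided that $m/k$ equals $1$ or is bounded away from $1$. The proof represents the moment generating function by a gas of intervals, which is analysed in complex time.
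\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The random assignment cost,
\begin{equation}\label{eq:cost}
C_{k,m,n}=\min\,\bigl(X_{i_1j_1}+\dots+X_{i_kj_k}\bigr),
\end{equation}
is a basic example of an exactly solvable random optimization problem. Its mean was determined in the limit by Aldous \cite{Aldous}, and at finite size by Linusson and W\"astlund \cite{LW} and by Nair, Prabhakar and Sharma \cite{NPS}. For its variance, see \cite{W10}. A central limit theorem for the square problem is due to Mordant \cite{Mordant}, and large deviations in random matching are studied by the replica method in \cite{MPS}.

In \eqref{eq:cost}, $X$ is an $m\times n$ matrix of independent exponential variables of mean one, and the minimum is over all choices of $k$ entries in distinct rows and distinct columns. By symmetry we may assume $k\le m\le n$. The moment generating function and the cumulants of the cost are
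\[
F(t)=\mathbb E\,e^{tC_{k,m,n}},\qquad \log F(t)=\sum_{p=1}^\infty\kappa_p\frac{t^p}{p!}.
\]
Alm and Sorkin \cite{AS} showed how to compute $F$ for $k\le4$. W\"astlund \cite{W26} found a recursion which computes it for every $k$. It is a rational function whose first pole is at $t=mn/k$, and it has non-real zeros in general.

In \cite[\S4.2]{W26}, the following are conjectured for all $k,m,n$.
\begin{itemize}
\item[(P)] Every cumulant $\kappa_p$ is positive.
\item[(Z)] $F(t)$ has no zeros in the disc $|t|<mn/k$.
\end{itemize}
The evidence given there consists of computations and an analysis of small cases. We know of no earlier result which reaches the radius $mn/k$ with $k$ unbounded and $m,n=O(k)$.

We will prove (P) and (Z) in two ranges. The first is the rectangular assignment problem $k=m$, where (Z) holds for $n\ge100m$ and (P) holds for $n\ge3000m$ (Theorem \ref{thm:complete}). The second is $m\ge(1+\delta)k$ and $n\ge Lk$, where $\delta>0$ is arbitrary and $L$ depends only on $\delta$ (Theorem \ref{thm:partial}). This falls short of the full conjectures: in particular, the square case $k=m=n$ remains open. We also answer, for all $k,m,n$, a question from \cite{W26} on the log-concavity of the density.

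\section{The interval gas theorem}

Assume $k<n$. Throughout, we use the notation
\[
\alpha=\frac kn,\qquad \beta=\frac km,\qquad \eta=1-\beta,\qquad \nu=1-\lambda,\qquad f(\lambda)=F\Bigl(\frac{mn}{k}\lambda\Bigr).
\]
Thus $\alpha\le\beta$, and the disc in (Z) is $|\lambda|<1$. The letter $c$ denotes a positive normalizing factor which does not depend on $\lambda$.

Equip the set of closed intervals $I=[x,y]$ with the measure
\[
\dd I=\dd x\,\bigl(\delta_x(\dd y)+\lambda\mathbf 1_{y>x}\,\dd y\bigr),
\]
whose first term charges intervals of length zero. Let $\dist(I,I')$ be the length of the gap between $I$ and $I'$, which is zero if they meet. Define
\begin{equation}\label{eq:Z}
Z(\theta)=\int e^{-\frac{\alpha\beta}{k}\sum_{i<j}\dist(I_i,I_j)}\prod_{i=1}^k e^{-(1-\alpha)x_i-\nu(y_i-x_i)-\eta(\theta-y_i)}\,\dd I_i,
\end{equation}
where the integration is over $I_1,\dots,I_k\subset[0,\theta]$. If $k=m$, then $\eta=0$ and we may take $\theta=\infty$.

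\begin{theorem}[Interval Gas Theorem]\label{thm:gas}
For $\Re\lambda<1$, we have
\[
f(\lambda)=c\,Z(\infty)\quad\text{if }k=m,\qquad\quad f(\lambda)=c\int_0^\infty Z(\theta)\,\dd\theta\quad\text{if }k<m.
\]
\end{theorem}

The proof occupies the next three subsections.

\subsection{W\"astlund's recursion}
We use the following result, stated in \cite[\S2.3]{W26} and proved in \S3 there. Define rational functions $F^{(r)}_{k,m,n}$ of $t$, for $0\le r\le k$, by $F^{(0)}_{0,m,n}=1$ and, for $k\ge1$,
\begin{align*}
F^{(0)}_{k,m,n}&=\frac tnF^{(1)}_{k,m,n}+F^{(0)}_{k-1,m,n-1},\\
\Bigl(1-\frac{rt}{(m-k+r)n}\Bigr)F^{(r)}_{k,m,n}&=\frac{F^{(r-1)}_{k-1,m,n-1}}{m-k+r}+\frac{(r+1)t}{n}F^{(r+1)}_{k,m,n}+F^{(r)}_{k-1,m,n-1}.
\end{align*}
The second equation is for $r\ge1$, and terms whose upper index exceeds the first lower index are zero. Then $F=F^{(0)}_{k,m,n}$.

For nonnegative integers $u,v,r$ with $u+v+r=k$ and $u<k$, define $g(u,v)$ by
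\[
F^{(r)}_{k-v,m,n-v}=g(u,v)\prod_{i=1}^u(m-i)\prod_{j=v}^{k-1}\frac{n-j}{j+1},
\]
and put $g=0$ outside this range. Then $g(0,k)=1$, and at all other points the recursion becomes
\begin{multline}\label{eq:lattice}
\bigl((m-u)(n-v)-rt\bigr)g(u,v)\\
=(v+1)g(u,v+1)+(v+1)g(u-1,v+1)+(r+1)t\,g(u-1,v).
\end{multline}
Its last step reads $F=c\,\bigl(g(k-1,1)+t\,g(k-1,0)\bigr)$.

\subsection{Histories}
Consider $k$ labelled particles, each of which is unborn, alive or dead. We say that the system is in state $(u,v)$ if $u$ particles are dead and $v$ are unborn, so that $r$ are alive. A \emph{history} leads from state $(0,k)$ to state $(k,0)$ by moves of three kinds: an unborn particle becomes alive, an unborn particle becomes dead, or a living particle dies. Give these moves the weights $1$, $1$ and $t$.

The three terms on the right of \eqref{eq:lattice} count the three kinds of move into $(u,v)$. For $t=\lambda mn/k$, the coefficient on the left is $mn/k$ times
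\[
D(u,v)=(1-\alpha)v+\nu r+\eta u+\frac{\alpha\beta}{k}uv.
\]
A history with $j$ moves of the third kind has $k+j-1$ intermediate states, so the total power of $mn/k$ does not depend on $j$. Iterating \eqref{eq:lattice}, we obtain
\begin{equation}\label{eq:histories}
f(\lambda)=c\sum_{\text{histories}}\lambda^{j}\prod_{\text{states}}\frac1{D(u,v)}.
\end{equation}
We include the initial state in the product, and also the final state if $k<m$. This only changes $c$, because their values of $D$ are positive constants. In particular, all poles of $f$ lie on $[1,\infty)$.

\subsection{Continuous time}
For $\Re\lambda<1$, write each factor in \eqref{eq:histories} as $\int_0^\infty e^{-Ds}\dd s$, and regard $s$ as the time spent in that state. A timed history is specified by the life spans $I_i=[x_i,y_i]$ of the particles and, if $k<m$, by the total time $\theta$. The sum over histories and the integrals over holding times combine into $\prod_i\dd I_i$, together with $\dd\theta$ if $k<m$.

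The time integrals of $v$, $r$ and $u$ are $\sum x_i$, $\sum(y_i-x_i)$ and $\sum(\theta-y_i)$. The time integral of $uv$ is
\[
\sum_{i,j}\max(x_j-y_i,0)=\sum_{i<j}\dist(I_i,I_j).
\]
This proves Theorem \ref{thm:gas}.

\begin{remark}
An earlier continuous-time description of the moments of $C_{k,m,n}$ is the urn process of \cite{W10}. The advantage of \eqref{eq:Z} for our purposes is that the particles interact in pairs, with a strength that is small when $\alpha$ is small.
\end{remark}

\section{Non-vanishing of weakly coupled gases}

Let $\rho$ be a finite complex measure of total mass $\phi$, and let $V$ be a symmetric function of two points with $\Re V\ge0$. Write $V_{ab}=V(I_a,I_b)$, and set
\[
Z_j=\int e^{-\sum_{a<b}V_{ab}}\,\dd\rho^{\otimes j},\qquad T_s=\sum_{T}\int\prod_{ab\in T}|V_{ab}|\,\dd|\rho|^{\otimes s},
\]
where $Z_0=1$ and $T$ runs over the trees on $\{1,\dots,s\}$. For $M>0$, put
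\[
\Delta(M)=\frac1M\sum_{s=2}^k\frac{T_s}{(s-1)!}\Bigl(\frac{2k}{M}\Bigr)^{s-1}.
\]

\begin{lemma}\label{lem:cluster}
\begin{enumerate}
\item If $M\ge|\phi|$, then $|Z_k|\le M^k(1+\Delta(M))^k$.
\item If $\phi\ne0$ and $\Delta=\Delta(|\phi|)\le\frac12$, then $Z_k=\phi^ke^{k\chi}$, where
\[
\chi=\frac1k\sum_{j=1}^k\log\frac{Z_j}{\phi Z_{j-1}},\qquad |\chi|\le-\log(1-\Delta),
\]
and the logarithms are principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\prod_{a<b}\bigl(1+(e^{-V_{ab}}-1)\bigr)$ as a sum over graphs, and single out the component containing the last vertex. This gives
\[
Z_j=\phi Z_{j-1}+\sum_{s=2}^j\binom{j-1}{s-1}w_sZ_{j-s},
\]
where $w_s$ is the contribution of the connected graphs on $s$ vertices. The tree-graph identity \cite{BK,AR} states that
\[
w_s=\sum_T\iint_{[0,1]^T}\prod_{ab\in T}(-V_{ab})\;e^{-\sum_{a<b}h^T_{ab}V_{ab}}\,\dd h\,\dd\rho^{\otimes s},
\]
where $h^T_{ab}$ is the smallest of the variables $h_e$ on the path from $a$ to $b$ in $T$. Since $\Re V\ge0$, it follows that $|w_s|\le T_s$.

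Part (1) now follows by induction on $j$. For part (2), suppose that $|Z_i/(\phi Z_{i-1})-1|\le\Delta$ for $i<j$. Then $|Z_{j-s}|\le(2/|\phi|)^{s-1}|Z_{j-1}|$, and the recursion gives the same bound for $i=j$.
\end{proof}

\begin{remark}
This induction is the standard one for polymer systems \cite{GK}. For cluster expansions with a fixed number of particles, see \cite{PT}.
\end{remark}

\section{Complete matchings}

\begin{theorem}\label{thm:complete}
Let $k=m$. If $n\ge100m$, then $F(t)$ has no zeros in $|t|\le n$. If $n\ge3000m$, then for every $p\ge1$,
\[
\Bigl|\frac{n^p\kappa_p}{m\,(p-1)!}-1\Bigr|\le\frac{2500\,m}{n}<1,
\]
and hence $\kappa_p>0$.
\end{theorem}

\subsection{Rotation of time}
Near $\lambda=1$ on the unit circle, $\nu$ is almost imaginary and the integral \eqref{eq:Z} oscillates. We therefore rotate time through half the argument of $\nu$. Suppose that $\nu=|\nu|e^{2\ii\psi}\ne0$ with $|\psi|\le\pi/3$, and put $\gamma=\cos\psi$.

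Each $D$ in \eqref{eq:histories} is a nonzero, nonnegative combination of $1$ and $\nu$. Hence $\Re(e^{-\ii\psi}D)>0$, and we may integrate the holding times along the ray $e^{-\ii\psi}\mathbb R_+$. The proof of Theorem \ref{thm:gas} then gives $\nu^mf(\lambda)=cZ_m$, with $c$ independent of $\psi$, for the gas with $V=e^{-\ii\psi}\dist/n$ and
\[
\rho=(1-\alpha)\nu e^{-\ii\psi}\,e^{-e^{-\ii\psi}((1-\alpha)x+\nu(y-x))}\,\dd x\,\bigl(\delta_x(\dd y)+\lambda e^{-\ii\psi}\mathbf 1_{y>x}\,\dd y\bigr).
\]
Here $\Re V\ge0$ and $\phi=1$. The $x$-marginal of $|\rho|$ is the exponential law of rate $(1-\alpha)\gamma$, multiplied by
\[
K=\frac1\gamma\Bigl(|\nu|+\frac{|\lambda|}{\gamma}\Bigr).
\]

We have $\dist(I_a,I_b)\le x_a+x_b$. The Laplacian of the complete graph on $s$ vertices with edge weights $x_a+x_b$ has trace $2(s-1)\sum x_a$. As in \cite{Grimmett}, the matrix-tree theorem and the arithmetic-geometric mean inequality give
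\[
\sum_T\prod_{ab\in T}(x_a+x_b)\le\frac1s\Bigl(2\sum_{a}x_a\Bigr)^{s-1}.
\]
For independent exponentials of mean one, the right side has expectation $2^{s-1}(s-1)!\,\mathrm{Cat}_{s-1}$, where $\mathrm{Cat}_j$ is the $j$th Catalan number. With $\mathcal C(z)=\sum_{j\ge0}\mathrm{Cat}_jz^j$, we conclude that
\begin{equation}\label{eq:catalan}
\Delta(1)\le K\bigl(\mathcal C(z)-1\bigr)=Kz\,\mathcal C(z)^2,\qquad z=\frac{4Km}{\gamma(n-m)},
\end{equation}
provided $z\le1/4$.

\subsection{The zero-free disc}
Let $|\lambda|\le1$ and $\lambda\ne1$. Then $\gamma\ge1/\sqrt2$ and $|\nu|\le2\cos2\psi=4\gamma^2-2$, so
\[
K\le K/\gamma\le4-2\gamma^{-2}+\gamma^{-3}\le3.
\]
If $n\ge100m$, then $z\le12/99<6/49$. Since $\mathcal C(6/49)=7/6$, we obtain $\Delta(1)\le\frac12$, and $f(\lambda)\ne0$ by Lemma \ref{lem:cluster}. As $\lambda=1$ is a pole, this proves the first assertion.

\subsection{The cumulants}
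Consider the larger region
\[
|\lambda|\le\sqrt3,\qquad \nu\ne0,\qquad |\arg\nu|\le2\pi/3.
\]
There $\gamma\ge\frac12$ and $K\le2(1+3\sqrt3)<12.5$. If $n\ge3000m$, then $z\le100m/(n-m)<25/676$, so $\mathcal C(z)\le26/25$. Now \eqref{eq:catalan} gives $\Delta(1)\le1353\alpha<\frac12$. By Lemma \ref{lem:cluster},
\[
\log f(\lambda)=\log c-m\log(1-\lambda)+m\chi(\lambda),\qquad |\chi|\le1.39\cdot1353\,\alpha.
\]
The function $\chi$ is continuous in the region, and therefore holomorphic in its interior.

Apply Cauchy's formula on the boundary of the region. It consists of an arc of $|\lambda|=\sqrt3$ and two segments $\lambda=1+xe^{\pm\ii\pi/3}$, on which $|\lambda|\ge1+x/2$. We obtain
\[
\bigl|[\lambda^p]\chi\bigr|\le\Bigl(3^{-p/2}+\frac{2}{\pi p}\Bigr)\sup|\chi|\le\frac{1.31}{p}\sup|\chi|\le\frac{2500\,\alpha}{p}.
\]
Since $[\lambda^p]\log f=n^p\kappa_p/p!$, this completes the proof of Theorem \ref{thm:complete}.

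\section{Partial matchings}

\begin{theorem}\label{thm:partial}
For each $\delta>0$ there exists $L$ such that \textup{(P)} and \textup{(Z)} hold whenever $(1+\delta)k\le m\le n$ and $n\ge Lk$.
\end{theorem}

It suffices to consider a sequence of triples $(k,m,n)$ along which
\[
\alpha\to0,\qquad \eta\to\eta_*\in(0,1],
\]
and $k$ is either constant or tends to infinity. We will show that (P) and (Z) hold for all but finitely many terms. Limits are taken along this sequence, and $B$ denotes a constant, uniform along it, which may change from line to line.

Rescaling $[0,\theta]$ to $[0,1]$ shows that $Z(\theta)$ is entire. For $\Re\theta\ge0$ it is the function $Z_k$ of Lemma \ref{lem:cluster}, for the gas of subintervals of $[0,1]$ with $V=\alpha\beta\theta\dist/k$ and
\[
\rho_\theta=\theta e^{-\theta((1-\alpha)x+\nu(y-x)+\eta(1-y))}\,\dd x\,\bigl(\delta_x(\dd y)+\lambda\theta\mathbf 1_{y>x}\,\dd y\bigr).
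\]
The mass $\phi(\theta)$ of $\rho_\theta$ is a convolution of three terms, with Laplace transform
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-q\theta}\phi(\theta)\,\dd\theta=\frac{q+1}{(q+1-\alpha)(q+\nu)(q+\eta)}.
\end{equation}
It converges, locally uniformly in $\theta$ and $\lambda$, to
\[
\phi_*(\theta)=\frac{e^{-\nu\theta}-e^{-\eta_*\theta}}{\eta_*-\nu}.
\]

\subsection{Matchings of fixed size}
Suppose that $k$ is constant. In \eqref{eq:histories} we have $D(0,0)=k\nu$. Every other $D$ stays away from zero on the disc $|\lambda|\le1+\eta_*/2k$, so $\nu f$ converges uniformly on this disc.

To identify the limit, put $\alpha=0$ in Theorem \ref{thm:gas} and use the beta integral
\[
\int_0^\infty\phi_*(\theta)^k\,\dd\theta=k!\prod_{j=0}^k\frac1{j\nu+(k-j)\eta_*}.
\]
We find that $f$ tends to $\prod_{j=1}^k(1-w_j\lambda)^{-1}$, where $w_j=j/(j+(k-j)\eta_*)$. The limit of $\nu f$ has no zeros or poles in the disc, and so $\log(\nu f)$ converges uniformly there. By Cauchy's inequality,
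\[
p\,[\lambda^p]\log f-\sum_{j=1}^kw_j^p\to0
\]
uniformly in $p$. Since $w_k=1$, both (P) and (Z) follow. From now on, $k\to\infty$.

\subsection{Away from the pole}

\begin{lemma}\label{lem:compact}
Let $(\lambda,\theta)$ range over a compact set on which $\Re\theta\ge0$. Then $|Z|^{1/k}\le|\phi_*|+o(1)$ uniformly. If $\phi_*$ does not vanish on the set, then $Z=(\phi_*e^{o(1)})^k$, where the error term is uniform and is holomorphic in the interior.
\end{lemma}

\begin{proof}
The total variation of $\rho_\theta$ is at most $B$, and $|V|\le B\alpha/k$. By Cayley's formula, $T_s\le s^{s-2}(B\alpha/k)^{s-1}$. Hence $\Delta(M)=O(\alpha)$ whenever $M$ is bounded below. Apply Lemma \ref{lem:cluster}.
\end{proof}

We use the saddle point method in the following form. Let $N\to\infty$, and let holomorphic functions $h_N$ converge to $h$ near a nondegenerate critical point $z_*$ of $h$. Suppose that a contour passes through $z_*$ from one of the two local components of $\{\Re h>\Re h(z_*)\}$ to the other. Then, over a sufficiently short fixed subarc about $z_*$,
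\begin{equation}\label{eq:saddle}
\Bigl|\int e^{-Nh_N(z)}\,\dd z\Bigr|=e^{-N(\Re h(z_*)+o(1))}.
\end{equation}
Indeed, $h_N$ has a critical point tending to $z_*$. In a Morse coordinate for $h_N$, the subarc can be replaced by a real segment and two end pieces. The segment gives a Gaussian integral, and the end pieces are exponentially smaller.

\begin{proposition}\label{prop:away}
On each compact subset of $\Re\lambda<1$, the function $f$ is eventually zero-free, and $k^{-1}\log f$ converges uniformly to the function $\Phi$ given by
\[
\Phi(0)=0,\qquad \Phi'(\lambda)=\int_0^\infty\frac{x\,\dd x}{(x+1-\lambda)^2(x+\eta_*)}.
\]
\end{proposition}

\begin{proof}
Let $\lambda$ vary along the sequence and converge to a point of the half-plane. We construct a contour for the limiting value of $\nu$, which satisfies $\Re\nu>0$. Put
\[
\theta(x)=\int_x^\infty\frac{\dd w}{(w+\nu)(w+\eta_*)},\qquad x\ge0.
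\]
As $x$ decreases from $\infty$ to $0$, this curve runs in the right half-plane from $0$ to $\theta_*=\theta(0)$. Along it,
\[
\phi_*(\theta(x))=\frac{e^{-\eta_*\theta(x)}}{x+\nu},\qquad \frac{\dd}{\dd x}\log\phi_*(\theta(x))=-\frac{x}{(x+\nu)(x+\eta_*)}.
\]
Thus $|\phi_*|$ increases strictly towards $\theta_*$. At $\theta_*$, the first two derivatives of $\log\phi_*$ are $0$ and $-\nu\eta_*$.

From $\theta_*$, continue horizontally. Since $\phi_*''+(\nu+\eta_*)\phi_*'+\nu\eta_*\phi_*=0$, we have
\[
\frac{\phi_*(\theta_*+s)}{\phi_*(\theta_*)}=e^{-\eta_*s}+\eta_*\int_0^se^{-\eta_*(s-x)}e^{-\nu x}\,\dd x,
\]
which has modulus less than $1$ for $s>0$. The contour arrives at $\theta_*$ in the direction $1/\nu$ and leaves in the direction $1$. Each of these is less than $\pi/4$ from the steepest direction $\nu^{-1/2}$, so \eqref{eq:saddle} applies.

In a horizontal half-strip containing the contour, bounding $Z$ by the total variation of $\rho_\theta$ gives $|Z|\le(Be^{-\Re\theta/B})^k$. This justifies the deformation and makes the far part of the contour negligible. On the remaining compact part we use Lemma \ref{lem:compact}. Since $\phi_*(\theta_*)=e^{-\nu\theta_*}/\eta_*$, we conclude that
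\[
\frac1k\log\Bigl|\int_0^\infty Z(\theta)\,\dd\theta\Bigr|\to-\Re(\nu\theta_*)-\log\eta_*,
\]
locally uniformly in $\lambda$.

In particular, $f$ is eventually zero-free on compact sets. As $f(0)=1$, the Borel--Carath\'eodory inequality turns convergence of the real part of $k^{-1}\log f$ into convergence of the function itself. (This inequality is used to control the free energy of a zero-free matrix integral in \cite{GGN}.) Differentiating $-\nu\theta_*$ with respect to $\lambda$ gives $\Phi'$.
\end{proof}

\subsection{Near the pole}
Set
\[
G(\nu)=\sum_{j=0}^\infty\frac1{(\nu+j\eta_*/k)^2}.
\]

\begin{proposition}\label{prop:near}
Suppose that $\nu\to0$ along a subsequence, with $\nu\ne0$ and $|\arg\nu|\le3\pi/5$. Then eventually $f(\lambda)\ne0$, and
\[
(\log f)''(\lambda)=G(\nu)+o\Bigl(\frac{k}{|\nu|}+\frac1{|\nu|^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the sector $\omega\ne0$, $|\arg\omega|\le2\pi/3$. We study $\nu=\varepsilon\omega$, where $\varepsilon\to0$, $k\varepsilon\ge1$, and $\omega$ ranges over a bounded subset of $\Sigma$. The saddle point now escapes to infinity, so Lemma \ref{lem:compact} is not enough.

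\smallskip\noindent\emph{Step 1: one particle.}
Inverting \eqref{eq:laplace} gives $\phi(\theta)=Pe^{-\nu\theta}(1-a(\theta))$, where
\[
P=\frac{\lambda}{(\lambda-\alpha)(\lambda-\beta)},\qquad a(\theta)=e^{-(\eta-\nu)\theta}\Bigl(1+\frac{\alpha(\eta-\nu)}{\lambda}\Lambda(\theta)\Bigr),
\]
and $\Lambda(\theta)=\int_0^\theta e^{-(\beta-\alpha)x}\dd x$. For $x\ge0$, let $A(x)=e^{-\eta x}(1+\alpha\eta\Lambda(x))$ be the value of $a(x)$ at $\nu=0$. Then
\[
A(0)=1,\qquad (1-\alpha)\eta\le-A'/A\le\eta.
\]
Define $x_0$ by $A(x_0)=\varepsilon$. We have $x_0\to\infty$ and $x_0=O(\log(1/\varepsilon))$, so $\nu x_0\to0$.

It follows that $a/A\to1$ uniformly on $[0,x_0]$, and that $a(x_0+z)/\varepsilon\to e^{-\eta_*z}$ locally uniformly in $z\in\mathbb C$. If $|\arg\theta|\le\pi/3$ and $X=\Re\theta$, then
\[
|a(\theta)|\le BA(X)e^{2|\nu|X}.
\]
We may therefore fix $R$ such that eventually $|a|\le\frac14$ for all such $\theta$ with $X\ge R$.

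\smallskip\noindent\emph{Step 2: the interaction.}
Let $|\arg\theta|\le\pi/3$, and rescale the intervals to lie in $[0,X]$. Put $\xi=1-\alpha-2|\nu|$ and $\zeta=\eta-2|\nu|$. The measure $\rho=P^{-1}e^{\nu\theta}\rho_\theta$ has mass $1-a$, and
\[
|\rho|\le Be^{-\xi x-\zeta(X-y)}\,\dd x\,\bigl(\delta_x(\dd y)+\mathbf 1_{y>x}\,\dd y\bigr),\qquad |V|\le\frac{2\alpha\beta}{k}\dist.
\]
The marginal densities of $x$ and $y$ under $|\rho|$ are thus at most $Be^{-\xi x}$ and $Be^{-\zeta(X-y)}$. Since $\xi-\zeta=\beta-\alpha$, we get
\[
\iint\dist\,\dd|\rho|\,\dd|\rho|\le B\int_{0<y<x<X}(x-y)e^{-\xi x-\zeta(X-y)}\,\dd x\,\dd y\le Be^{-\zeta X}\Lambda(X).
\]

Use this estimate for one edge of a tree. Every other edge has an endpoint $[x,y]$ farther from the chosen edge, and these endpoints are distinct. Bound the gap across that edge by $x+(X-y)$, whose integral against $|\rho|$ is at most $B$. This gives
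\[
T_s\le s^{s-2}(B\alpha\beta/k)^{s-1}e^{-\zeta X}\Lambda(X).
\]
For $X\ge R$, we therefore have $\Delta(|1-a|)\le B\alpha\beta e^{-\zeta X}\Lambda(X)$.

The ratio $\alpha\beta\Lambda(X)/(1+\alpha\eta\Lambda(X))$ tends to zero uniformly in $X$. Indeed, it is at most $\beta/\eta$, which suffices when $\beta\le\sqrt\alpha$. Otherwise $\Lambda\le2/\beta$, and the ratio is at most $2\alpha$. Lemma \ref{lem:cluster} now yields, uniformly for $X\ge R$,
\[
Z(\theta)=P^ke^{-k\nu\theta-kW(\theta)},\qquad W(\theta)=-\log(1-a(\theta))+o\bigl(A(X)e^{2|\nu|X}\bigr),
\]
with $W$ holomorphic. Combined with Step 1, this gives
\begin{align}
W(x_0+z)/\varepsilon&\to e^{-\eta_*z}&&\text{locally uniformly in }z,\label{eq:W1}\\
|W(\theta)|&\le B\varepsilon e^{-\eta_*(X-x_0)/2}&&\text{for }X\ge x_0,\ |\arg\theta|\le\pi/3,\label{eq:W2}\\
\Re W(\theta)&\ge\tfrac12\varepsilon e^{\eta_*(x_0-\theta)/2}&&\text{for real }\theta\in[R,x_0].\label{eq:W3}
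\end{align}

\smallskip\noindent\emph{Step 3: the integral.}
Write $\theta=x_0+z$ and
\begin{equation}\label{eq:J}
f(\lambda)=cP^ke^{-k\nu x_0}J(\omega),\qquad J(\omega)=\int P^{-k}e^{k\nu x_0}Z(x_0+z)\,\dd z.
\end{equation}
The contour starts at $z=-x_0$ and ends with a ray in the direction $e^{-\ii\psi}$, where $2\psi=\arg\omega$. By Step 2, $|Z|\le B^k|e^{-k\nu\theta}|$ for $|\arg\theta|\le\pi/3$. The integral therefore converges, and rotating the final ray shows that it continues Theorem \ref{thm:gas} analytically from $\omega>0$.

For $X\ge R$, the integrand of $J$ is $\exp(-k\varepsilon\omega z-kW(x_0+z))$. By Lemma \ref{lem:compact}, the segment $0\le\theta\le R$ contributes at most $(1-e^{-\eta_*R}+o(1))^k$, which is negligible in what follows. The prefactor in \eqref{eq:J} contributes only $O(k)$ to $(\log f)''$. Passing to a subsequence, we may assume that $k|\nu|$ is bounded or tends to infinity.

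\smallskip\noindent\emph{Step 4: $k|\nu|$ is bounded.}
Take $\varepsilon=1/k$, and let the contour follow the real axis to $z=0$ and then the ray. On the ray, write $e^{-kW}=1+(e^{-kW}-1)$. The first term contributes $1/\omega$. For the remaining integrals, \eqref{eq:W1}--\eqref{eq:W3} give dominated convergence.

For $\omega>0$ we have $\omega\int_{\mathbb R}\exp(-\omega z-e^{-\eta_*z})\,\dd z=\Gamma(1+\omega/\eta_*)$. By analytic continuation, it follows that
\[
\omega J(\omega)\to\Gamma(1+\omega/\eta_*)
\]
uniformly on bounded subsets of $\Sigma$. Hence $J\ne0$ eventually. Cauchy's inequality on discs of radius $|\omega|/10$, with the series for $(\log\Gamma)''$, gives
\[
(\log f)''=G(\nu)+o(|\nu|^{-2})+O(k),
\]
as required.

\smallskip\noindent\emph{Step 5: $k|\nu|\to\infty$.}
Take $\varepsilon$ to be the modulus of the given $\nu$, and let $\omega$ converge to an arbitrary interior point of $\Sigma$. By \eqref{eq:W1}, the integrand is $e^{-Nh_N}$, where $N=k\varepsilon$ and
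\[
h_N(z)\to h(z)=\omega z+e^{-\eta_*z}.
\]
The saddle point is $z_*=-\eta_*^{-1}\log(\omega/\eta_*)$. For the limiting $\omega$, consider the two curves
\[
z_-(s)=z_*-\eta_*^{-1}\log(1+se^{-\ii\psi}),\qquad z_+(s)=z_*+\eta_*^{-1}se^{-\ii\psi},\qquad s\ge0,
\]
which leave $z_*$ in opposite directions. The derivatives of $\Re h$ along them are $|\omega|/\eta_*$ times
\[
s\,\Re\frac1{1+se^{-\ii\psi}}\qquad\text{and}\qquad \cos\psi-e^{-s\cos\psi}\cos(\psi+s\sin\psi).
\]
Both are positive for $s>0$. For the second, this is clear if $\cos(\psi+s\sin\psi)\le\cos\psi$. Otherwise $s>2\pi-2|\psi|>4$, and then $e^{-s\cos\psi}<e^{-2}<\cos\psi$.

For a large fixed $s$, join $z_-(s)$ vertically to the real axis. On this segment $|\Im(\eta_*z)|\le2\pi/5$, so $\Re h$ is as large as we please. Our contour follows the real axis, this segment, $z_-$ in reverse, and then $z_+$.

By \eqref{eq:W3}, $\Re h_N$ grows exponentially along the real axis to the left, down to $\theta=R$. By \eqref{eq:W2}, it grows linearly along $z_+$. Both bounds are uniform, so only a neighbourhood of $z_*$ matters, and \eqref{eq:saddle} gives
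\[
\frac1{k\varepsilon}\log|J(\omega)|\to\Re\Bigl[\frac{\omega}{\eta_*}\Bigl(\log\frac{\omega}{\eta_*}-1\Bigr)\Bigr]
\]
locally uniformly in the interior of $\Sigma$. Thus $J$ is eventually zero-free on compact sets, and the limit may be differentiated. Doing so twice gives $(\log f)''\sim k/(\eta_*\nu)$. Since $G(\nu)\sim k/(\eta_*\nu)$ when $k|\nu|\to\infty$, the proof is complete.
\end{proof}

\subsection{Extraction of coefficients}
We now finish the proof of Theorem \ref{thm:partial}, using the contour of Flajolet and Odlyzko \cite{FO}. Put $E=(\log f)''-G$, and fix $\tau>0$. By Proposition \ref{prop:near}, there is $r_0>0$ such that eventually
\[
f(\lambda)\ne0\qquad\text{and}\qquad |E|\le\tau\bigl(k|\nu|^{-1}+|\nu|^{-2}\bigr)
\]
for all $0<|\nu|\le r_0$ with $|\arg\nu|\le3\pi/5$. Otherwise we could choose a subsequence of counterexamples with $\nu\to0$.

Choose $r_1>1$ with $r_1^2-1<r_0^2$. The points of $|\lambda|\le r_1$ with $|\nu|\ge r_0$ form a compact subset of $\Re\lambda<1$, where Proposition \ref{prop:away} applies. Therefore $f$ is eventually zero-free on the region
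\[
|\lambda|\le r_1,\qquad \nu\ne0,\qquad |\arg\nu|\le3\pi/5.
\]
This proves (Z). Moreover, $|E|\le B_\tau k$ on the outer arc of the region, where $B_\tau$ may depend on $\tau$.

For large $p$, integrate $E\lambda^{-p-1}$ over the boundary of the region with the disc $|\nu|<1/p$ removed. On the small arc, $|\lambda|^{-p-1}$ is bounded. On the two segments, $|\nu|\ge1/p$ and $|\lambda|\ge1+0.3|\nu|$. Hence
\[
\bigl|[\lambda^p]E\bigr|\le B\tau(k+p)+B_\tau k\,r_1^{-p},
\]
with $B$ an absolute constant. On the other hand,
\[
[\lambda^p]G=(p+1)\sum_{j=0}^\infty\Bigl(1+\frac{j\eta_*}{k}\Bigr)^{-p-2}\ge\max\Bigl(p+1,\frac k{\eta_*}\Bigr)\ge\frac{k+p}{2}.
\]
Take $\tau<1/(4B)$. We obtain a fixed $p_0$ such that, eventually along the sequence, $\kappa_p>0$ for all $p\ge p_0$. The finitely many remaining cumulants are eventually positive by Proposition \ref{prop:away}, because every Taylor coefficient of $\Phi'$ is positive. This proves (P), and with it Theorem \ref{thm:partial}.

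\section{Further questions}

\subsection{Log-concavity}
In \cite[\S2.4]{W26}, it is observed that the density of $C_{3,3,3}$ appears to be log-concave, and it is asked whether this holds more generally. The answer does not require the interval gas.

\begin{proposition}
For all $k\le m\le n$, the density of $C_{k,m,n}$ is log-concave.
\end{proposition}

\begin{proof}
The optimal matching is almost surely unique, and permutations of the rows and columns act transitively on $k$-matchings. Hence $C_{k,m,n}$ has the law of $X_{11}+\dots+X_{kk}$, conditioned on this diagonal matching being optimal. The conditioning event is a convex polyhedral cone, so the conditional density of $X$ is log-concave. By Pr\'ekopa's theorem \cite{Prekopa}, every nonzero linear functional of $X$ then has a log-concave density.
\end{proof}

\subsection{Remarks on the remaining cases}
Two ranges of (P) and (Z) are not reached by our argument. The first is that of bounded $n/k$, which contains the square assignment problem. Theorem \ref{thm:gas} holds there whenever $k<n$, but the interaction is no longer small, and Lemma \ref{lem:cluster} does not apply.

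The second is $0<m-k=o(k)$, which lies between our two theorems. Here $\eta$ tends to zero, and the estimates leading to Theorem \ref{thm:partial} are not uniform in that limit. Finally, that theorem was proved by compactness, so we have no explicit value for $L$.

\begin{thebibliography}{99}

\bibitem{AR}
A. Abdesselam, V. Rivasseau,
\textit{Trees, forests and jungles: a botanical garden for cluster expansions},
Constructive Physics, Lecture Notes in Physics \textbf{446}, Springer, 1995, 7--36.

\bibitem{Aldous}
D. Aldous,
\textit{The $\zeta(2)$ limit in the random assignment problem},
Random Structures Algorithms \textbf{18} (2001), 381--418.

\bibitem{AS}
S. E. Alm, G. B. Sorkin,
\textit{Exact expectations and distributions for the random assignment problem},
Combin. Probab. Comput. \textbf{11} (2002), 217--248.

\bibitem{BK}
D. C. Brydges, T. Kennedy,
\textit{Mayer expansions and the Hamilton--Jacobi equation},
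J. Stat. Phys. \textbf{48} (1987), 19--49.

\bibitem{FO}
P. Flajolet, A. Odlyzko,
\textit{Singularity analysis of generating functions},
SIAM J. Discrete Math. \textbf{3} (1990), 216--240.

\bibitem{GGN}
I. P. Goulden, M. Guay-Paquet, J. Novak,
\textit{Monotone Hurwitz numbers and the HCIZ integral},
Ann. Math. Blaise Pascal \textbf{21} (2014), 71--89.

\bibitem{Grimmett}
G. R. Grimmett,
\textit{An upper bound for the number of spanning trees of a graph},
Discrete Math. \textbf{16} (1976), 323--324.

\bibitem{GK}
C. Gruber, H. Kunz,
\textit{General properties of polymer systems},
Comm. Math. Phys. \textbf{22} (1971), 133--161.

\bibitem{LW}
S. Linusson, J. W\"astlund,
\textit{A proof of Parisi's conjecture on the random assignment problem},
Probab. Theory Related Fields \textbf{128} (2004), 419--440.

\bibitem{MPS}
E. M. Malatesta, G. Parisi, G. Sicuro,
\textit{Fluctuations in the random-link matching problem},
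Phys. Rev. E \textbf{100} (2019), 032102.

\bibitem{Mordant}
G. Mordant,
\textit{A central limit theorem for the random assignment problem},
arXiv:2608.05123 (2026).

\bibitem{NPS}
C. Nair, B. Prabhakar, M. Sharma,
\textit{Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures},
Random Structures Algorithms \textbf{27} (2005), 413--444.

\bibitem{Prekopa}
A. Pr\'ekopa,
\textit{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{PT}
E. Pulvirenti, D. Tsagkarogiannis,
\textit{Cluster expansion in the canonical ensemble},
Comm. Math. Phys. \textbf{316} (2012), 289--306.

\bibitem{W10}
J. W\"astlund,
\textit{The mean field traveling salesman and related problems},
Acta Math. \textbf{204} (2010), 91--150.

\bibitem{W26}
J. W\"astlund,
\textit{Moment generating functions in combinatorial optimization: Bipartite matching},
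arXiv:2602.07563 (2026).

\end{thebibliography}

\end{document}
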